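# Soundness of the functional interpretations of intuitionistic linear logic from a monoid of formula schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreira and Oliva proved their functional interpretation of intuitionistic linear logic sound by constructing witnessing terms rule by rule. We give a proof in which no rule is assigned a witness. Formula schemes form an ordered commutative monoid, and the interpretation assigns a down-closed subset of this monoid to each formula. The connectives become the usual operations on such sets, so a derivable sequent gives an inclusion of sets. The witnesses are read off by applying that inclusion to one element. The argument also covers the three interpretations of the exponential.

## 1. Introduction

Ferreira and Oliva [1] associate with each formula $A$ of intuitionistic linear logic in finite types a formula $|A|^x_y$, with witnesses $x$ and challenges $y$. Their main theorem [1, Theorem 2.2] extracts witnesses from proofs in the exponential-free calculus. They extend it to three interpretations of $!$, which correspond to modified realizability, the Diller–Nahm interpretation and Gödel's Dialectica interpretation.

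**Previous proofs.** The proof in [1] is an induction over a calculus with eighteen rules, plus four for $!$. Each step constructs terms for the conclusion from terms for the premises, verifies them, and must preserve a condition on their free variables. The later generalisations to affine systems by Dinis and Oliva [3] and by Xu [4] use the same method; see [5] for a survey of the area. The other established route is de Paiva's categorical model [2], which preceded [1] and has a different clause for $\oplus$. There the witnesses are morphisms, and the term constructions appear as composition, evaluation and the other structure maps.

**What is new.** The theorems are those of [1]. The contribution is a proof which, to my knowledge, is new. It is simpler in three specific ways.

* **The induction on derivations contains no witnesses.** Cut is transitivity of inclusion. The left rule for $\multimap$, which in [1] needs the term $\gamma[f a(b[g a])]$, is the inclusion $X(X\multimap Y)\subseteq Y$.
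* **There is no free-variable invariant.** The variable condition is obtained once, in the last step.
* **Only three term constructions remain in the main theorem**, apart from constants and dummy terms. One is a choice lemma, which serves both $\multimap$ and $\forall$. The others are one conditional each for $\&$ and $\oplus$.

The proof uses no cut elimination, normalisation or category theory, and no result of the cited papers.

**Sources of the ideas.** Interpreting formulas as subsets of a monoid goes back to Urquhart [6] and to Girard's phase semantics [7]. Proving a syntactic theorem with a monoid made of syntax is in the spirit of Okada [8]. Our schemes and their down-sets are an elementary counterpart of the decomposition of the Dialectica construction into a universal and an existential completion, due to Hofstra [9] and developed by Trotta, Spadetto and de Paiva [10].

Our calculation for $\multimap$ is the traditional motivation of Gödel's clause; see [11] and [1, Proposition 2.3]. Ordinarily it needs choice, Markov's principle and independence of premises as extra axioms, which are then eliminated by the soundness theorem. Our observation is that the calculation is literally true when its quantifiers range over open terms. It can therefore be used to prove soundness.

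## 2. Statements

### The systems

The source system $\mathsf{ILL}^\omega$ is the standard intuitionistic linear sequent calculus, with cut, for $0,\otimes,\multimap,\&,\oplus,\forall,\exists,!$ [1, Tables 1 and 2]. Its *pure* fragment omits $!$.

Terms are typed combinatory terms, and every type has a closed term. The conversion axioms are $A(s)\multimap A(t)$ and its converse, joined by $\&$, where $s$ is a combinator redex and $t$ its contractum. As usual, $\lambda$-abstraction is definable, and $(\lambda x.t)x$ may replace $t$ in any formula.

Lower-case letters for variables and terms denote possibly empty tuples, and operations on tuples are componentwise. We write $P(t)$ for the result of substituting $t$ for designated variables of $P$.

The verifying system $V$, called $\mathsf{ILL}^\omega_b$ in [1], adds a Boolean type, constants $\mathsf T,\mathsf F$, Boolean equality and conditional terms $z(s,t)$. Its axioms make $!(z=z')$ an equivalence relation and give

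$$!(z=z'),\,P(z)\vdash P(z'),\qquad !(\mathsf T=\mathsf F)\vdash 0,\qquad \vdash\ !(z=\mathsf T)\ \oplus\ !(z=\mathsf F),$$

$$P(\mathsf T(s,t))\dashv\vdash P(s),\qquad P(\mathsf F(s,t))\dashv\vdash P(t).$$

Derivability in $V$ is closed under substitution of terms for variables. We abbreviate

$$P\,\Diamond_z\,Q\ :=\ (!(z=\mathsf T)\multimap P)\ \&\ (!(z=\mathsf F)\multimap Q).$$

We allow source formulas to contain all terms of $V$. This only strengthens the theorems.

### The interpretation

Atomic formulas, including $0$, are interpreted by themselves, with empty tuples. The other clauses are

$$\begin{aligned}
|A\otimes B|^{x,v}_{y,w}&=|A|^x_y\otimes|B|^v_w, &\qquad |A\multimap B|^{f,g}_{x,w}&=|A|^x_{fxw}\multimap|B|^{gx}_w,\\
|\exists z\,A(z)|^{x,z}_y&=|A(z)|^x_y, & |\forall z\,A(z)|^f_{y,z}&=|A(z)|^{fz}_y,\\
|A\oplus B|^{x,v,z}_{y,w}&=|A|^x_y\,\Diamond_z\,|B|^v_w, & |A\,\&\,B|^{x,v}_{y,w,z}&=|A|^x_y\,\Diamond_z\,|B|^v_w.
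\end{aligned}$$

These clauses commute with substitution.

**Theorem 1** ([1, Theorem 2.2]). *Suppose that $A_1,\dots,A_k\vdash B$ is derivable in pure $\mathsf{ILL}^\omega$ and has free variables among $z$. From the derivation one can extract terms $a_1,\dots,a_k,b$ such that $V$ derives*

$$|A_1|^{x_1}_{a_1},\dots,|A_k|^{x_k}_{a_k}\vdash|B|^b_w .$$

*Here $x_1,\dots,x_k,w$ are fresh variables, $\mathrm{FV}(b)\subseteq\{z,x_1,\dots,x_k\}$, and $\mathrm{FV}(a_i)\subseteq\{z,x_1,\dots,x_k,w\}$.*

### The exponential

Put $|!A|^x_a=\ !\forall y\sqsubset a\,|A|^x_y$. Here $\forall y\sqsubset a\,P$ is a formula construction, in $V$ or an extension of $V$, that binds $y$ and commutes with substitution. For formulas $P(y)=|A|^x_y$, assume that we are given terms satisfying

* **(A1)** $!\forall y\sqsubset\eta t\,P\ \vdash\ P(t)$;
* **(A2)** $!\forall y\sqsubset(a_1\sqcup a_2)\,P\ \vdash\ !\forall y\sqsubset a_1\,P\ \otimes\ !\forall y\sqsubset a_2\,P$;
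* **(A3)** $!\forall y\sqsubset(f\circ c)\,P\ \vdash\ !\forall w\sqsubset c\ !\forall y\sqsubset fw\,P$, with $w$ fresh.

The construction is also taken to be monotone:

* **(M)** If $!P_1,\dots,!P_k\vdash Q$, where $k\ge0$, then $!\forall w\sqsubset c\,!P_1,\dots,!\forall w\sqsubset c\,!P_k\vdash\ !\forall w\sqsubset c\,Q$, for $w$ not free in $c$.

Rule (M) is used tacitly in [1]: it is the unlabelled step in the $!$R case of Proposition 3.1. It cannot simply be omitted. The construction $\forall y\sqsubset a\,P:=0$ satisfies (A1)–(A3), yet interprets the theorem $!(0\multimap0)$ as $!0$. We shall prove (M) for each of the three instances of [1], which are as follows.

**(a) Modified realizability.** The construction is $\forall y\,P$, and $a$ is empty.

**(b) Diller–Nahm.** The construction is $\forall y\,(!(y\in a)\multimap P)$, with one membership premise for each component of $y$. Here $V$ has finite-set types with singletons, unions and indexed unions. We use only

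$$\vdash\ !(t\in\{t\}),\qquad !(y\in a_i)\vdash\ !(y\in a_1\cup a_2),\qquad !(w\in c),\ !(y\in fw)\vdash\ !\big(y\in\textstyle\bigcup_{w'\in c}fw'\big).$$

**(c) Dialectica.** The construction is $P(a)$. Here $V$ proves $!Q\oplus(!Q\multimap0)$ for quantifier-free $Q$. It also has definition by cases: given such a $Q$ and terms $s,t$, there is a term $d$ such that $\Delta\vdash R(d)$ yields both $\Delta,\,!Q\multimap0\vdash R(s)$ and $\Delta,\,!Q\vdash R(t)$.

**Theorem 2** ([1, Propositions 3.1, 3.3 and 4.1]).

1. *Under (A1)–(A3) and (M), Theorem 1 holds for full $\mathsf{ILL}^\omega$.*
2. *If the rule $\&$R is restricted to contexts $!\Gamma$, this remains true with the simplified clause $|A\,\&\,B|^{x,v}_{y,w}=|A|^x_y\ \&\ |B|^v_w$.*
3. *The constructions (a), (b) and (c) satisfy (A1)–(A3) and (M).*

## 3. Proof of Theorem 1

A quantifier written *in front of a sequent* is an ordinary quantifier of the metalanguage. It ranges over all terms of the appropriate types, **open terms included**. The sequent then stands for the assertion that it is derivable in $V$.

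### 3.1. Two facts about the verifying system

**Lemma 3 (choice).** *For any sequent $S$ with designated, possibly empty, tuples of variables,*

$$\forall x\,\exists v\,\forall w\,\exists y\,\exists u\ \ S(x,v,w,y,u)\quad\Longleftrightarrow\quad\exists f,g\ \forall x,w\ \exists u\ \ S(x,gx,w,fxw,u).$$

*Proof.* From right to left, take $v=gx$ and $y=fxw$.

For the converse, take fresh variables for $x$ and obtain terms $v$. Take further fresh variables for $w$, not occurring in $v$, and obtain $y,u$. Put $g=\lambda x.v$ and $f=\lambda x\,w.y$. By conversion, $S(x,gx,w,fxw,u)$ is derivable. The variables $x,w$ are not free in $f$ or $g$ and are not parameters of $S$. Substituting arbitrary terms for them gives the right-hand side. ∎

**Lemma 4 (conditionals).** *The operation $\Diamond_z$ is monotone with respect to $\vdash$ in both arguments, and*

$$P\,\Diamond_{\mathsf T}\,Q\dashv\vdash P,\qquad P\,\Diamond_{\mathsf F}\,Q\dashv\vdash Q,\qquad R(z(s,t))\dashv\vdash R(s)\,\Diamond_z\,R(t).$$

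*Proof.* Monotonicity is inherited from $\&$ and the right argument of $\multimap$.

In $P\,\Diamond_{\mathsf T}\,Q$, the first conjunct is equivalent to $P$, because $!(\mathsf T=\mathsf T)$ is provable and can be discarded. The second conjunct follows from anything, because $!(\mathsf T=\mathsf F)\vdash0$. The case of $\mathsf F$ is symmetric.

Finally, $V$ admits proof by cases. If $\vdash G(\mathsf T)$ and $\vdash G(\mathsf F)$, the equality axioms give $!(z=\mathsf T)\vdash G(z)$ and $!(z=\mathsf F)\vdash G(z)$. Hence $\vdash G(z)$, by $\oplus$L and cut. In the third equivalence, putting $\mathsf T$ for the displayed $z$ makes both sides equivalent to $R(s)$, and putting $\mathsf F$ makes both equivalent to $R(t)$. ∎

### 3.2. The monoid

A **scheme** is a set $m=\{P(u):u\text{ terms}\}$, consisting of all instances of one formula of $V$ at a designated tuple of variables. Its other variables stay fixed. Define

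$$mn=\{P\otimes Q:P\in m,\ Q\in n\},$$

$$m\le n\iff\text{for every }Q\in n\text{ there is }P\in m\text{ with }P\vdash Q.$$

The product is a scheme, as one sees by renaming the designated variables apart. The relation $\le$ is a preorder, and the product is monotone. Up to the equivalence induced by $\le$, the product is associative and commutative, because $\otimes$ is. Its unit is $e=\{!(0\multimap0)\}$, because this formula is provable and can be discarded.

For down-closed sets $X,Y$ of schemes put

$$XY=\{l:l\le mn\text{ for some }m\in X,\ n\in Y\},\qquad X\multimap Y=\{m:mn\in Y\text{ for all }n\in X\}.$$

Both sets are down-closed. Directly from the definitions, this product is associative, commutative and monotone, distributes over unions, and has unit $I=\{m:m\le e\}$. Also

$$XY\subseteq Z\iff X\subseteq Y\multimap Z.\tag{R}$$

For a source formula $A$ and terms $x$, define a scheme $A^x$ and a down-closed set $[A]$ by

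$$A^x=\{\,|A|^x_y:y\text{ terms}\,\},\qquad [A]=\{\,m:m\le A^x\text{ for some terms }x\,\}.$$

### 3.3. The connectives

**Lemma 5.** *For all source formulas, with $t$ ranging over terms:*

1. $[A\otimes B]=[A][B]$.
2. $[\exists z\,A(z)]=\bigcup_t[A(t)]$.
3. $[A\multimap B]=[A]\multimap[B]$.
4. $[\forall z\,A(z)]=\bigcap_t[A(t)]$.
5. $[A\,\&\,B]=[A]\cap[B]$.
6. $[A\oplus B]$ *is the least set of the form $[C]$ that contains* $[A]\cup[B]$.
7. $[0]\subseteq[C]$.

*Proof.* Throughout, $m=\{P(u):u\text{ terms}\}$ is an arbitrary scheme.

(1) and (2). By definition, $(A\otimes B)^{x,v}=A^xB^v$ and $(\exists z\,A(z))^{x,t}=A(t)^x$.

(3) We have $m\in[A]\multimap[B]$ exactly when $mA^x\in[B]$ for all $x$. Unfolding this and moving $|A|^x_y$ across the turnstile gives

$$\forall x\,\exists v\,\forall w\,\exists y\,\exists u\quad P(u)\vdash|A|^x_y\multimap|B|^v_w .$$

By Lemma 3 this is equivalent to

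$$\exists f,g\ \forall x,w\ \exists u\quad P(u)\vdash|A|^x_{fxw}\multimap|B|^{gx}_w ,$$

which says that $m\in[A\multimap B]$.

(4) By Lemma 3,

$$\forall t\,\exists x\,\forall y\,\exists u\ \ P(u)\vdash|A(t)|^x_y\quad\Longleftrightarrow\quad\exists f\,\forall t,y\,\exists u\ \ P(u)\vdash|A(t)|^{ft}_y .$$

The left side says that $m\in\bigcap_t[A(t)]$, and the right side that $m\in[\forall z\,A(z)]$.

(5) The challenges $z=\mathsf T$ and $z=\mathsf F$ show that $(A\,\&\,B)^{x,v}$ lies below $A^x$ and $B^v$. Conversely, let $m\le A^x$ and $m\le B^v$. Given $y,w,z$, choose $s,t$ with $P(s)\vdash|A|^x_y$ and $P(t)\vdash|B|^v_w$. By Lemma 4,

$$P(z(s,t))\ \vdash\ P(s)\,\Diamond_z\,P(t)\ \vdash\ |A|^x_y\,\Diamond_z\,|B|^v_w .$$

Hence $m\le(A\,\&\,B)^{x,v}$.

(6) We have $A^x\le(A\oplus B)^{x,v,\mathsf T}$ and $B^v\le(A\oplus B)^{x,v,\mathsf F}$. Since all types are inhabited, $[A]\cup[B]\subseteq[A\oplus B]$.

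Now suppose $[A]\cup[B]\subseteq[C]$. Given $x,v,z$, choose $s,t$ with $A^x\le C^s$ and $B^v\le C^t$. By Lemma 4, for every $r$ there are $y,w$ with

$$|A|^x_y\,\Diamond_z\,|B|^v_w\ \vdash\ |C|^s_r\,\Diamond_z\,|C|^t_r\ \vdash\ |C|^{z(s,t)}_r .$$

Hence $(A\oplus B)^{x,v,z}\le C^{z(s,t)}$, and so $[A\oplus B]\subseteq[C]$.

(7) The scheme $\{0\}$ lies below every scheme, and all types are inhabited. ∎

### 3.4. Derivable sequents are inclusions

For $\Gamma=A_1,\dots,A_k$ put $[\Gamma]=[A_1]\cdots[A_k]$, the empty product being $I$.

**Claim.** *Every substitution instance $\Gamma\vdash B$ of a derivable source sequent satisfies $[\Gamma]\subseteq[B]$.*

This is the usual induction for a monoid semantics. The cases are as follows, with numbers referring to Lemma 5.

* **Identity, exchange, cut, $\otimes$L and $\otimes$R** follow from (1) and the laws of the product.
* **$\multimap$R** is (3) and (R). These also give $[A][A\multimap B]\subseteq[B]$, which yields **$\multimap$L** by monotonicity.
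* **The rules for $\&$, $\forall$ and $\exists$** are, by (5), (4) and (2), the defining properties of intersections and unions. For $\exists$L we also use that products distribute over unions. In $\forall$R and $\exists$L, apply the induction hypothesis with each term $t$ substituted for the eigenvariable. This leaves the side formulas unchanged.
* **$\oplus$R** is contained in (6). For **$\oplus$L and the axiom for $0$**, write $\Gamma\multimap C$ for $A_1\multimap(\cdots\multimap(A_k\multimap C))$. By (3) and (R), $[\Gamma]X\subseteq[C]$ is equivalent to $X\subseteq[\Gamma\multimap C]$. Now apply (6) or (7).
* In a **conversion axiom**, $|A(s)|^x_y\dashv\vdash|A(t)|^x_y$ holds by conversion in $V$. So $[A(s)]=[A(t)]$, and the cases $\multimap$R and $\&$R finish the argument.

### 3.5. Reading off the witnesses

Let $A_1,\dots,A_k\vdash B$ be derivable, and take fresh variables $x_1,\dots,x_k$. By the claim,

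$$A_1^{x_1}\cdots A_k^{x_k}\ \in\ [A_1]\cdots[A_k]\ \subseteq\ [B].$$

So $A_1^{x_1}\cdots A_k^{x_k}\le B^b$ for some terms $b$. Take fresh variables $w$, not occurring in $b$. By the definition of $\le$, there are terms $a_i$ with

$$|A_1|^{x_1}_{a_1},\dots,|A_k|^{x_k}_{a_k}\vdash|B|^b_w .$$

Substitute closed terms for all free variables other than $z,x_1,\dots,x_k,w$. The variable conditions of Theorem 1 now hold.

The argument is an extraction procedure. Each time we proved $m\le n$, we showed how to pass from a member of $n$ to a member of $m$ and a derivation. Each time we proved $m\in[A]$, we supplied terms $x$ and such a procedure for $m\le A^x$. Each inclusion was proved by explicitly transforming these data. Following the given derivation therefore computes the $a_i$, $b$ and the verifying derivation. ∎

## 4. Proof of Theorem 2

Lemma 5 was proved without induction on formulas. Each of its items therefore remains true when we add or change the clause for another connective. Section 3.5 is unchanged, so only the affected cases of the claim need checking.

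**Part 1.** Condition (A1), condition (A2) and weakening in $V$ give, respectively,

$$(!A)^x\le A^x,\qquad(!A)^x\le(!A)^x(!A)^x,\qquad(!A)^x\le e .$$

So $[!A]$ is contained in $[A]$, in $[!A][!A]$ and in $I$. This handles $!$L, contraction and weakening.

For $!$R, suppose $[!\Gamma]\subseteq[B]$. It suffices to show that each scheme $m=(!A_1)^{x_1}\cdots(!A_k)^{x_k}$ belongs to $[!B]$. We have $m\le B^v$ for some $v$, that is,

$$\forall w\ \exists a_1,\dots,a_k\quad|!A_1|^{x_1}_{a_1},\dots,|!A_k|^{x_k}_{a_k}\vdash|B|^v_w .$$

By Lemma 3 we may take $a_i=f_iw$. Given terms $c$, take $w$ fresh, apply (M), and cut with (A3). This gives

$$|!A_1|^{x_1}_{f_1\circ c},\dots,|!A_k|^{x_k}_{f_k\circ c}\vdash|!B|^v_c .$$

Hence $m\le(!B)^v$.

**Part 2.** With the simplified clause we still have $[A\,\&\,B]\subseteq[A]\cap[B]$, which handles $\&$L. By (A1) and weakening, $(!A)^x(!B)^v\le(A\,\&\,B)^{x,v}$. So if $[!\Gamma]\subseteq[A]\cap[B]$, Part 1 gives

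$$[!\Gamma]\subseteq[!\Gamma][!\Gamma]\subseteq[!A][!B]\subseteq[A\,\&\,B].$$

This is the restricted $\&$R. It includes the empty context, which is the case used for the conversion axioms.

**Part 3.** For (b), the rules for $!$, $\forall$ and $\multimap$ give two facts:

* *Elimination:* $!\forall y\sqsubset a\,P,\ !(t\in a)\vdash P(t)$.
* *Introduction:* if $!\Delta,\ !(y\in a)\vdash P$, with $y$ not free in $\Delta$ or $a$, then $!\Delta\vdash\ !\forall y\sqsubset a\,P$.

Take $\eta$, $\sqcup$ and $\circ$ to be singleton, union and indexed union, iterating the last over the components of $w$. Then (A1) is elimination with the first membership fact. For (A2), eliminate with the second fact and introduce, once for each $a_i$, and then contract. For (A3), eliminate with the third fact and introduce twice. For (M), eliminate each hypothesis using $!(w\in c)$, apply the given sequent, and introduce. The formula $!(w\in c)$ can be copied or discarded as needed.

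For (a), use the same argument with all membership hypotheses erased.

For (c), take $\eta t=t$ and $f\circ c=fc$. Then (A1) is $!P(t)\vdash P(t)$, and (A3) is $!P(fc)\vdash\ !!P(fc)$. Rule (M) follows by substituting $c$ for $w$ and applying $!$L and $!$R.

It remains to prove (A2) for (c). All formulas $|A|^x_y$ are now quantifier-free. Let $d$ be the case term for $Q=P(a_1)$, $s=a_1$ and $t=a_2$. From $!P(d)\vdash\ !P(d)$ we get

$$!P(d),\ !P(a_1)\multimap0\ \vdash\ !P(a_1),\qquad\qquad !P(d),\ !P(a_1)\ \vdash\ !P(a_2).$$

Weakening gives $!P(d),\,!P(a_1)\vdash\ !P(a_1)$. Together with the first sequent and decidability, this yields $!P(d)\vdash\ !P(a_1)$. The second sequent, cut and contraction then give $!P(d)\vdash\ !P(a_1)\ \otimes\ !P(a_2)$. So $a_1\sqcup a_2=d$ works. ∎

## 5. Agreement with the interpretations of intuitionistic logic

For completeness we also verify that the three instances agree with the interpretations after which they are named [1, Theorems 4.4–4.6]. This is a comparison of definitions, and no novelty is claimed for it. We use the simplified clause for $\&$.

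Two translations of intuitionistic formulas are involved. Both send $\bot,\vee,\exists$ to $0,\oplus,\exists$. The remaining clauses are:

| | other atoms $A$ | $A\wedge B$ | $A\to B$ | $\forall z\,A$ |
|---|---|---|---|---|
| $(\cdot)^+$ | $A$ | $A^+\,\&\,B^+$ | $!A^+\multimap B^+$ | $\forall z\,A^+$ |
| $(\cdot)^\circ$ | $!A$ | $A^\circ\otimes B^\circ$ | $!(A^\circ\multimap B^\circ)$ | $!\forall z\,A^\circ$ |

Write $R\vee_zS$ for $(z=\mathsf T\to R)\wedge(z=\mathsf F\to S)$. The Dialectica matrix $A_D(x;y)$ is defined by the clauses of Section 2, reading $\multimap,\otimes,\oplus,\Diamond_z$ as $\to,\wedge,\vee,\vee_z$. The Diller–Nahm matrix $A_{DN}$ differs only in the antecedent of the implication clause, which is $\forall y\in fxw\ A_{DN}(x;y)$. Modified realizability $x\ \mathrm{mr}\ A$ has no challenges. It uses the same clauses for atoms, $\wedge$, $\vee$ and $\exists$, together with

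$$g\ \mathrm{mr}\ (A\to B)=\forall x\,(x\ \mathrm{mr}\ A\to gx\ \mathrm{mr}\ B),\qquad f\ \mathrm{mr}\ \forall z\,A=\forall z\,(fz\ \mathrm{mr}\ A).$$

**Proposition 6.** *Under (c), $|A^+|^x_y=(A_D(x;y))^+$. Under (b), $|A^+|^x_y=(A_{DN}(x;y))^+$. Under (a), $A^\circ$ has no challenges and $|A^\circ|^x\dashv\vdash(x\ \mathrm{mr}\ A)^\circ$.*

*Proof.* We have $(R\vee_zS)^+=R^+\,\Diamond_z\,S^+$ and $(\forall y\in a\,R)^+=\forall y\,(!(y\in a)\multimap R^+)$. So in each of the first two statements, the two sides obey the same recursion.

For the third, use induction on $A$. The absence of challenges is immediate, and the clauses for atoms, $\wedge$, $\exists$ and $\forall$ coincide. The clauses for $\to$ agree because $!\forall x\,P\dashv\vdash\ !\forall x\,!P$. For $\vee$ we need

$$R^\circ\,\Diamond_z\,S^\circ\ \dashv\vdash\ !(!(z=\mathsf T)\multimap R^\circ)\ \otimes\ !(!(z=\mathsf F)\multimap S^\circ).$$

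Argue by cases, as in Lemma 4. At $z=\mathsf T$ the two sides are equivalent to $R^\circ$ and $!R^\circ$. These are equivalent, because the formulas $P$ with $P\vdash\ !P$ include $0$ and every $!Q$, and are closed under $\otimes$, $\oplus$ and $\exists$. The case $z=\mathsf F$ is symmetric. ∎
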